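# Disjoint paths from maximum adjacency orderings in output-sensitive time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s$ and $t$ lie in the same tree of the $k$-th forest of a maximum adjacency ordering. Preißer and Schmidt find $k$ internally vertex-disjoint $s$–$t$ paths in time linear in the size of the first $k$ trees, which can be $\Theta(kn)$. We find such paths in time $O(L\log k)\subseteq O(n\log k)$, where $L$ is their total length. This is optimal for comparison-based algorithms. It is optimal up to a factor $O(\log\log k)$ for all algorithms that work from the forest decomposition. We also extend the theorem to real vertex and edge capacities, and to a strictly larger class of vertex pairs.

## 1. Introduction

Let $G$ be a simple graph with vertices $1,\dots,n$ and $m$ edges. A *left neighbour* of $v$ is a neighbour smaller than $v$. Write
$$\ell_1(v)<\dots<\ell_{d(v)}(v)$$
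for the left neighbours of $v$. The numbering is a *maximum adjacency ordering* (MAO) if
$$|N(v)\cap[1,p)|\le d(p)\qquad\text{for all }p\le v. \tag{1}$$
A MAO can be computed in time $O(n+m)$ [13]. The edges $v\ell_i(v)$ form a forest $F_i$. For $i\le d(v)$, let $\rho_i(v)$ be the smallest vertex, or *root*, of the tree of $F_i$ containing $v$.

We store the forest decomposition as the arrays $\ell_i(v)$ and $\rho_i(v)$, and call this the *forest table*. It has size $O(n+m)$ and is built in linear time (Section 2).

Given $s$ and $k$, let $T_i$ be the tree of $F_i$ containing $s$, and put
$$M=|E(T_1\cup\dots\cup T_k)|.$$
"Disjoint $s$–$t$ paths" means internally vertex-disjoint paths. In running times, $\log k$ stands for $\log(k+1)$.

### Previous results

Building on Nagamochi and Ibaraki [10] and Henzinger [8], Nagamochi [9] proved that any two vertices of $T_k$ are joined by $k$ disjoint paths. Preißer and Schmidt made this algorithmic.

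> **Theorem (Preißer–Schmidt [11]).** For $t<s$ in $T_k$, one can compute $k$ disjoint $s$–$t$ paths in time $O(M)$.

Their algorithm can take $\Theta(kn)$ steps. On the $k$-th power of a path, it modifies all $k$ partial paths at every vertex between $t$ and $s-k$.

To our knowledge, $O(M)$ is still the best bound for these pairs. General flow algorithms take time $O(\min\{k,\sqrt n\}\,m)$ [6] or $m^{1+o(1)}$ [2, 3], so they do not improve on it even when run on $T_1\cup\dots\cup T_k$. For $k\le3$, output-sensitive reporting of disjoint paths in arbitrary graphs is due to Di Battista, Tamassia and Vismara [5], with linear preprocessing due to Schmidt [12].

With edge capacities only, Arikati and Mehlhorn [1] construct a maximum flow between the last two vertices of a MAO in linear time. Nagamochi's existence theorem also covers multigraphs with integer vertex capacities $\alpha$ and at most $\min\{\alpha(u),\alpha(v)\}$ edges between $u$ and $v$. Preißer and Schmidt remark, without proof, that their algorithm extends to these multigraphs. That running time counts parallel edges, so it is pseudo-polynomial in the capacities.

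### New results

**Theorem 1.** Given the forest table and two vertices $s,t$ in the same tree of $F_k$, a deterministic algorithm finds $k$ disjoint $s$–$t$ paths in $T_1\cup\dots\cup T_k$ in time
$$O(\min\{L\log k,\ M\})\subseteq O(n\log k).$$
Here $L\le n+k-2$ is the total number of edges on the paths found. Besides the read-only table and the output, the algorithm uses $O(k)$ words of memory.

The bound is never worse than that of [11], and it improves the worst case by a factor $k/\log k$. For $k=\Theta(n)$, the time drops from $\Theta(n^2)$ to $O(n\log n)$. Building the table still takes linear time, but one table serves all $s$, $t$ and $k$.

The bound $O(L\log k)$ also holds for the fan and set variants of [11] (Proposition 6). In a $k$-connected chordal graph it holds for all pairs (Corollary 7).

The logarithmic factor is essentially necessary. Call an algorithm *comparison-based* if it treats vertices as opaque pointers. Starting from $s$ and $t$, such an algorithm may follow table entries and compare pointers in the MAO, with undefined entries acting as a vertex $0$. For each output edge, it reports the forest containing that edge. The algorithm of Theorem 1 is of this kind.

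**Theorem 2.** Let $k\ge16$, $q\ge2$ and $n=qk+2$. There is a family of instances of Theorem 1, all $k$-trees on $n$ vertices, with the following property. Consider any randomized algorithm that is given the forest table and finds $k$ disjoint $s$–$t$ paths with probability at least $2/3$ on every instance.

* **(a)** On some instance it reads $\Omega(n\log k/\log\log k)$ table entries in expectation.
* **(b)** If it is comparison-based, then on some instance it makes $\Omega(n\log k)$ comparisons in expectation.

Next, let the edges have positive real capacities $c$ and the vertices positive real capacities $\alpha$. Write $c(v,U)$ for the total capacity of the edges between $v$ and $U$. In this setting $d(p)=c(p,[1,p))$, and a MAO is defined by
$$c(v,[1,p))\le d(p)\qquad\text{for all }p\le v. \tag{2}$$
Additions, subtractions and comparisons of reals have unit cost.

**Theorem 3.** Suppose that (2) holds and that $c(uv)\le\alpha(u)$ for every edge $uv$ with $u<v$. Let $t<s$, and let $k$ be a real number with $0<k\le\min_{t<p\le s}d(p)$. Then there is an $s$–$t$ flow of value $k$ that respects the capacities of all edges and of all vertices other than $s,t$. It can be computed

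* **(a)** in time $O(n+m)$; or
* **(b)** in time $O(S\log n)$, where $S$ is the number of edges carrying flow, after $O(n+m)$ preprocessing that does not depend on $s,t,k$.

The flow is integral if the data are. If $c(uv)=\alpha(u)$ for all edges with $u<v$, then $S\le5n$ in (b).

The last case covers networks with vertex capacities only. Condition (2) then says that the next vertex is always one whose earlier neighbours have maximum total capacity. If the last two vertices are non-adjacent, we obtain a maximum flow between them, of value $\alpha(N(n))$, in query time $O(n\log n)$.

Finally, the original bound $O(M)$ does not need a MAO. It holds for the scan-first search forests of Cheriyan, Kao and Thurimella [4], defined in Section 6. These include both MAO forests and breadth-first search forests.

**Theorem 4.** For $i=1,\dots,k$, let $F_i$ be any scan-first search forest of $G-F_1-\dots-F_{i-1}$. Given these forests and two vertices $s,t$ in the same tree of $F_k$, one can find $k$ disjoint $s$–$t$ paths in time $O(M)$. For every $k\ge2$, this covers pairs that lie in different trees of the second forest of every MAO.

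**Sources of ideas.** We keep the right-to-left sweep with two families of paths from [11]. Always moving the extreme pebble in an acyclic graph goes back to Fortune, Hopcroft and Wyllie [7]. The new point is that each step is an augmentation in a nested matroid, and that a valid augmentation can be found by binary search. Consequently, no edge is ever withdrawn from a path.

## 2. Preliminaries

We first derive the known interval structure of the forests.

Let $i\le d(v)$, and let $p$ be the largest vertex with $p<v$ and $d(p)<i$. It exists because $d(1)=0$. By (1), $v$ has fewer than $i$ neighbours to the left of $p$, so $\ell_i(v)\ge p$. Repeatedly applying $\ell_i$ therefore leads from $v$ to $p$, which has no left edge in $F_i$.

Every vertex has at most one left edge in $F_i$. Hence $\rho_i(v)=p$. The vertex sets of the trees of $F_i$ are thus the intervals obtained by cutting $1,\dots,n$ just before each vertex $p$ with $d(p)<i$.

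In particular, $\rho_i(v)=v-1$ if $d(v-1)<i$, and $\rho_i(v)=\rho_i(v-1)$ otherwise. The arrays $\ell_i(v)$ are filled by one pass over the vertices in increasing order. So the table is built in time $O(n+m)$.

Fix $s$ and $k\le d(s)$, and put $r_i=\rho_i(s)$. Then $r_1\le\dots\le r_k$, and a vertex $t<s$ lies in $T_k$ exactly when $t\ge r_k$. Moreover,
$$r_i<y\le s\quad\Longrightarrow\quad d(y)\ge i,\quad \ell_i(y)\ge r_i,\quad y\ell_i(y)\in E(T_i). \tag{3}$$

The only roots we use are $r_1,\dots,r_k$. If roots are not stored, one scan of the values $d(p)$ finds them in time $O(n)$.

## 3. Proof of Theorem 1

### 3.1 One step

Call a multiset $y_1\le\dots\le y_h$ of vertices in $[1,s]$ *admissible* if $h\le k$ and $y_i\ge r_i$ for every $i$. Deleting a largest element preserves admissibility.

**Lemma 5.** Let $Y=\{y_1<\dots<y_h\}$ be admissible with $h<k$, and let $r_{h+1}<y\le s$. Put $a_i=\ell_i(y)$ for $1\le i\le h+1$, and
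$$\tau=\max\bigl(\{0\}\cup\{i\in[1,h]: y_i<r_{i+1}\}\bigr).$$
Let $P(0)$ be false and $P(h+1)$ be true. For $1\le i\le h$, let $P(i)$ be the statement "$i>\tau$ and $a_i<y_i$".

If $P(j-1)$ is false and $P(j)$ is true, then $a_j\notin Y$ and $Y\cup\{a_j\}$ is admissible.

*Proof.* By (3), each $a_i$ exists and $a_i\ge r_i$. Since $P(j)$ is true, we have $j>\tau$, and also $a_j<y_j$ if $j\le h$.

We claim that $y_{j-1}<a_j$ if $j>1$. If $j-1=\tau$, then $y_{j-1}<r_j\le a_j$. If $j-1>\tau$, then the failure of $P(j-1)$ gives $y_{j-1}\le a_{j-1}<a_j$.

So $a_j\notin Y$, and $a_j$ has rank $j$ in $Y\cup\{a_j\}$. It satisfies $a_j\ge r_j$. The elements $y_i$ with $i<j$ keep their ranks. An element $y_i$ with $i\ge j$ gets rank $i+1$, and $y_i\ge r_{i+1}$ because $i>\tau$. ∎

The predicate $P$ need not be monotone. Binary search still finds an index at which it changes from false to true, and any such index will do.

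### 3.2 The sweep

A *terminal* is an admissible multiset of size $k$ that is either a set or consists of $k$ copies of one vertex. In the second case, that vertex is its *hub*. Every vertex of $[r_k,s]$ can be a hub.

**Proposition 6.** Given two terminals with no common vertex, one can find $k$ paths in $T_1\cup\dots\cup T_k$ that pair up their elements and are vertex-disjoint except for common ends at hubs. This takes time $O(L\log k)$ and $O(k)$ working memory, where $L$ is the total length of the paths.

Two hubs give the setting of Theorem 1. One hub gives the fan variant of [11], and no hub gives the set variant.

*Algorithm.* Put $k$ red pebbles on one terminal and $k$ blue pebbles on the other. Each pebble records its trail. Let $K$ be the current number of pebbles of each colour. While $K>0$, *process* the largest vertex $y$ holding a pebble:

1. If $y$ holds both colours, remove one pebble of each colour from $y$ and output the union of their trails. This *join* decreases $K$ by one.
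2. While $y$ still holds a pebble, let $Y$ be the set of vertices to the left of $y$ that hold a pebble of the same colour. Move the pebble to the vertex $a_j$ given by Lemma 5.

*Correctness.* We maintain the following invariant.

> For each colour, the $K$ pebble positions form an admissible multiset. Two pebbles of one colour share a vertex only at that colour's hub.

It holds initially. Step 1 preserves it, since it deletes a largest element of each multiset.

No vertex is a hub for both colours. So after Step 1, the pebbles on $y$, if there are any, have a single colour, say red. All $K$ blue pebbles then lie to the left of $y$. By admissibility, the largest of them is at least $r_K$. Hence
$$y>r_K. \tag{4}$$
In Step 2, the red pebbles to the left of $y$ occupy distinct vertices, because a red hub cannot lie to the left of a red pebble. Their positions form an admissible set $Y$ with $|Y|\le K-1$. By (4), Lemma 5 applies.

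After the move, the red multiset consists of the admissible set $Y\cup\{a_j\}$, followed by any remaining copies of $y$. It is admissible by (4). This proves the invariant. By (3), the edge used lies in $T_j$.

The processed vertices strictly decrease, so the algorithm terminates, and it does so after $k$ joins. Pebbles move only to the left, and only from the vertex being processed. Therefore the pebbles that ever visit a vertex $v$ are exactly those on $v$ when its processing starts.

If $v$ is not a hub, there is at most one such pebble of each colour. If there are two, their trails are joined at $v$. So $v$ lies on at most one output path and occurs there only once.

If $v$ is a hub, all $k$ pebbles of its colour are still on $v$ when its processing starts. At most one pebble of the other colour is present, and it is joined at $v$ to a trail of length zero. So $v$ occurs only as an end of paths. The output is therefore as claimed.

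*Implementation.* For each colour, keep the pebbles on its hub in a list. Keep its other pebbles in a balanced search tree ordered by position. The next vertex $y$ is found, and deleted from the trees, in time $O(\log K)$. During Step 2, the tree of the moving colour contains exactly $Y$.

When a vertex $x$ is inserted into a tree, label it with
$$\lambda(x)=\max\{i\le K:r_i\le x\},$$
found by binary search. Since $K$ never increases, at any later move we have, for $1\le i\le h<K$,
$$\lambda(y_i)-i\ge0,\qquad\text{with equality if and only if }y_i<r_{i+1}.$$

Each tree node stores the size of its subtree. It also stores the minimum, over the elements $x$ of its subtree, of $\lambda(x)$ minus the rank of $x$ in that subtree. At a node $x$ whose left subtree has size $b$, this minimum equals
$$\min\{m_{\rm left},\ \lambda(x)-b-1,\ m_{\rm right}-b-1\},$$
where $m_{\rm left}$ and $m_{\rm right}$ are the values at its children ($+\infty$ for a missing child). So these fields can be maintained in time $O(\log K)$ per update.

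One descent of the tree now finds $\tau$, the last rank $i$ with $\lambda(y_i)-i=0$, or shows that $\tau=0$.

A second descent finds $j$. At the node of rank $i$, read $\ell_i(y)$ and evaluate $P(i)$. Go left if it is true and right otherwise. The descent ends between two consecutive ranks $j-1$ and $j$, with $P(j-1)$ false and $P(j)$ true.

Thus every move and every join takes time $O(\log K)$. Initialization takes time $O(k\log k)$. Each move contributes one edge to the output, so there are exactly $L$ moves, and $L\ge k$. The total time is $O(L\log k)$, and the lists and trees occupy $O(k)$ words. ∎

*Proof of Theorem 1.* Assume $t<s$, and apply Proposition 6 with hubs $s$ and $t$. The paths have at most $n-2$ inner vertices in total, so $L\le n+k-2$.

It remains to bound the time by $O(M)$. A vertex $y\notin\{s,t\}$ is the origin of at most one move. That move costs $O(\log K)\subseteq O(K)$. By (3) and (4), $y$ has at least $K$ left edges in $T_1\cup\dots\cup T_k$. So these moves cost $O(M)$ in total.

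All other work costs $O(k\log k)$. The tree $T_i$ contains the interval $[\ell_i(s),s]$, so it has at least $k-i+1$ edges. Hence $M\ge k(k+1)/2$, and this work is also $O(M)$. ∎

**Corollary 7.** After $O(n+m)$ preprocessing of a $k$-connected chordal graph, $k$ disjoint paths between any two vertices can be reported in time $O(L\log k)$.

*Proof.* In a MAO of a chordal graph, the left neighbours of each vertex form a clique [13]. So a path with both ends in $[1,p]$ can be shortened to a path inside $[1,p]$ by repeatedly skipping its largest vertex. Consequently, the left neighbours of $p$ separate $p$ from every smaller non-neighbour. This gives $d(p)\ge\min\{p-1,k\}$.

Hence $[1,k+1]$ is a clique, and $r_i=i$ for every $s>k$. Let $t<s$. If $s\le k+1$, use the clique. If $t\ge k$, use Theorem 1. Otherwise, apply Proposition 6 to the hub $s$ and the set $[1,k]$, and extend the paths to $t$ by clique edges. ∎

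## 4. Proof of Theorem 2

We construct instances whose unique solutions carry $\Omega(n\log k)$ bits, while each table entry has only $O(\log k)$ possible values.

### 4.1 Many permutations with similar prefixes

We use the dyadic nets familiar from discrepancy theory. For $h$ a power of two, define a set $\Pi_h$ of permutations of $\{0,\dots,h-1\}$ recursively. The set $\Pi_1$ contains the identity. A member $\sigma$ of $\Pi_{2h}$ is obtained from $\sigma_0,\sigma_1\in\Pi_h$ and bits $b_0,\dots,b_{h-1}$ by
$$\sigma(2a+b_a)=\sigma_0(a),\qquad \sigma(2a+1-b_a)=h+\sigma_1(a)\qquad(0\le a<h).$$
Different choices give different permutations, so $|\Pi_{2h}|=2^h|\Pi_h|^2$. Therefore
$$\log_2|\Pi_h|=\tfrac12h\log_2h. \tag{5}$$

Let $D_\sigma(i,x)=|\{a<i:\sigma(a)<x\}|$. We claim that, for $\sigma\in\Pi_h$ and integers $0\le i,x\le h$,
$$|D_\sigma(i,x)-ix/h|\le\tfrac12\log_2h. \tag{6}$$

This is clear for $h=1$. For $\sigma\in\Pi_{2h}$, suppose that $i_0$ of its first $i$ values are below $h$, and put $i_1=i-i_0$. Then $|i_0-i/2|=|i_1-i/2|\le\frac12$.

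* If $x\le h$, then $D_\sigma(i,x)=D_{\sigma_0}(i_0,x)$. By induction, this is within $\frac12\log_2h$ of $i_0x/h$.
* If $x>h$, then $D_\sigma(i,x)=i_0+D_{\sigma_1}(i_1,x-h)$. By induction, this is within $\frac12\log_2h$ of $i-i_1(2h-x)/h$.

In both cases, the last expression is within $\frac12$ of $ix/(2h)$. This proves (6).

Now let $h=2^g$ be the largest power of two with $2h\le k$, so that $h>k/4$. For $\sigma\in\Pi_h$, list the numbers $0,\dots,k-1$ as $\pi_\sigma(1),\dots,\pi_\sigma(k)$ in the following way. First come the $k-h$ numbers other than $1,3,\dots,2h-1$, in increasing order. They are followed by $2\sigma(0)+1,\dots,2\sigma(h-1)+1$. Let $N_i^\sigma$ be the set of the first $i$ entries.

**Lemma 8.** For fixed $j\le i$, the $j$-th smallest element of $N_i^\sigma$ takes at most $2g+1$ values as $\sigma$ ranges over $\Pi_h$.

*Proof.* For $i\le k-h$, the set does not depend on $\sigma$. For $i>k-h$, it contains every even number in $[0,k)$.

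Suppose that the $j$-th smallest elements of $N_i^\sigma$ and $N_i^{\sigma'}$ are $u$ and $u'$, with $u<u'$. The second set has exactly $j-1$ elements below $u'$. The first has at least $j+(u'-u-2)/2$, because it contains the even numbers strictly between $u$ and $u'$. By (6), these two counts differ by at most $g$. Hence $u'-u\le2g$. ∎

### 4.2 The instances

Choose $\sigma_1,\dots,\sigma_{q-1}\in\Pi_h$. Take $q$ disjoint cliques $V_b=\{v_{b,0},\dots,v_{b,k-1}\}$, called *layers*, and two further vertices $s,t$. Join $t$ to all of $V_1$ and $s$ to all of $V_q$. For $b<q$, join $v_{b+1,a}$ to $v_{b,x}$ whenever $x\in N_{k-a}^{\sigma_b}$.

Number the vertices in the order $V_1,t,V_2,\dots,V_q,s$, ordering each layer by the second index. Then $d(p)=\min\{p-1,k\}$ for all $p$, which implies (1). The sets $N_i^{\sigma_b}$ are nested in $i$, so every left neighbourhood is a clique and the graph is a $k$-tree. We have $\rho_i(v)=i$ whenever it is defined. In particular, $s$ and $t$ lie in the same tree of $F_k$.

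Each layer separates $s$ from $t$ and has $k$ vertices. So each of $k$ disjoint $s$–$t$ paths contains exactly one vertex of each layer. The paths therefore induce a perfect matching between $V_b$ and $V_{b+1}$. By induction on $i$, this matching must pair $v_{b+1,k-i}$ with $v_{b,\pi_{\sigma_b}(i)}$.

Thus the solution is unique, and it determines $\sigma_1,\dots,\sigma_{q-1}$. By (5), the number $Z$ of instances satisfies
$$\log_2Z=(q-1)hg/2=\Omega(n\log k).$$

*Proof of (a).* Suppose the algorithm reads at most $Q$ entries in expectation on every instance. Stop it if it attempts more than $6Q$ reads. By Markov's inequality, it still succeeds with probability at least $1/2$. So for some fixed choice of its random bits, it solves at least $Z/2$ instances.

The values $d(v)$ and $\rho_i(v)$ do not depend on the instance. By Lemma 8, each entry $\ell_j(v)$ has at most $2g+1$ possible values. The resulting deterministic algorithm therefore has at most $(2g+1)^{6Q}$ different outputs on the family. Hence $(2g+1)^{6Q}\ge Z/2$, which gives $Q=\Omega(n\log k/\log\log k)$.

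*Proof of (b).* For a deterministic comparison-based algorithm, the outcomes of the comparisons determine the sequences of forest indices that it reports along the paths. We check that correct sequences, read from $s$, determine the instance.

The first indices identify each path's vertex in $V_q$. Suppose each path's vertex in $V_{b+1}$ has been identified. The index of the next edge after $v_{b+1,k-i}$ is the rank of $\pi_{\sigma_b}(i)$ in $N_i^{\sigma_b}$. These ranks, for $i=1,\dots,k$, determine $\pi_{\sigma_b}$. They therefore determine $\sigma_b$ and each path's vertex in $V_b$.

A comparison has three outcomes. If $Q$ now bounds the expected number of comparisons, the argument in (a) gives $3^{6Q}\ge Z/2$. Hence $Q=\Omega(n\log k)$. ∎

Theorem 2 concerns algorithms that work from the forest table. It does not exclude query time $O(L)$ with a different data structure.

## 5. Proof of Theorem 3

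### 5.1 The sweep with masses

Replace the pebbles by nonnegative red and blue masses $\mu(v)$ and $\nu(v)$. Write $\mu[a,b)$ for the red mass on $[a,b)$, and similarly for $\nu$. Initially $\mu(s)=\nu(t)=k$, and all other masses are zero. Both colours always have the same total mass $K$. We maintain:

* **(I)** $\mu[1,p)\le d(p)$ and $\nu[1,p)\le d(p)$ for all $p\le s$.
* **(II)** $\mu(u)\le\alpha(u)$ for $u\ne s$, and $\nu(u)\le\alpha(u)$ for $u\ne t$.

Both hold initially, by the hypothesis on $k$.

While $K>0$, process the largest vertex $y$ with positive mass. First subtract $\min\{\mu(y),\nu(y)\}$ from both masses at $y$. This preserves the invariants. Suppose some mass remains at $y$, say red; the blue case is symmetric. All blue mass lies to the left of $y$, so (I) gives
$$K=\nu[1,y)\le d(y). \tag{7}$$
We then *empty* $y$ by sending its mass to its left neighbours, at most $c(uy)$ to each neighbour $u$, while preserving (I) and (II). Sections 5.2 and 5.3 give two ways to do this.

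Interpret red mass sent from $y$ to $u$ as flow from $y$ to $u$. Interpret blue mass sent from $y$ to $u$ as flow from $u$ to $y$. An edge is used only when its larger end is processed, and only by one colour. So the edge capacities are respected.

Suppose $v\notin\{s,t\}$ holds masses $a$ and $b$ when its processing starts. Its total inflow and total outflow are both
$$a+b-\min\{a,b\}=\max\{a,b\}\le\alpha(v).$$
The net outflow of $s$ is $k$. So we obtain the required flow. Both emptying rules preserve integrality.

### 5.2 Linear time

Serve the left neighbours $u$ of $y$ in decreasing order, sending to each the amount
$$\min\{\mu(y),\ c(uy),\ \alpha(u)-\mu(u)\}.$$
This preserves (II).

Let $p\le y$, and suppose that $y$ is still nonempty after its neighbours in $[p,y)$ have been served. Each such neighbour $u$ has either received $c(uy)$ or been filled to $\alpha(u)\ge c(uy)$. By (2) and (7),
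$$\mu[p,y)\ \ge\ d(y)-c(y,[1,p))\ \ge\ K-d(p). \tag{8}$$
For $p=1$, this contradicts $\mu(y)>0$. So $y$ is emptied.

Now consider (I) at any $p\le y$. If no mass was sent to the left of $p$, then $\mu[1,p)$ is unchanged. Otherwise (8) holds, and at the end $\mu[1,p)=K-\mu[p,y)\le d(p)$. For $p>y$, the value $\mu[1,p)$ is unchanged.

So (I) is preserved. Every vertex and edge is examined $O(1)$ times, which proves (a).

### 5.3 Output-sensitive time

Call $d(p)-\mu[1,p)$ the *slack* of $p$, and call $p$ *tight* if its slack is zero. Vertex $1$ is always tight. While $\mu(y)>0$, the vertex $y$ is not tight, by (7).

Repeat the following while $\mu(y)>0$. Let $p^*$ be the largest tight vertex below $y$, and put
$$\varphi(p)=c(y,[1,p))-\mu[1,p).$$
Then $\varphi(p^*)\le0$ by (2), and $\varphi(y)>0$. Find $u\in[p^*,y)$ with $\varphi(u)\le0<\varphi(u+1)$. This forces $u$ to be a neighbour of $y$ with $\mu(u)<c(uy)\le\alpha(u)$. Send to $u$ the amount
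$$\varepsilon=\min\Bigl\{\mu(y),\ c(uy),\ \alpha(u)-\mu(u),\ \min_{u<p\le y}\bigl(d(p)-\mu[1,p)\bigr)\Bigr\}.$$
All four terms are positive. The transfer increases $\mu[1,p)$ only for $u<p\le y$, so it preserves (I) and (II).

After the transfer, at least one of the following holds:

1. $y$ is empty;
2. $\mu(u)\ge c(uy)$;
3. $y$ is nonempty, and a vertex of $(u,y)$ has become tight.

While $y$ is being emptied, the masses to its left only grow, and tight vertices stay tight. So in each case, $u$ is never chosen again for $y$. The edge capacities are therefore respected, and the total number of transfers is exactly $S$. At most $S+2$ vertices are processed.

Suppose that $c(uv)=\alpha(u)$ for all edges with $u<v$. Case 1 occurs at most $n$ times. In case 2, $u$ is full in the moving colour and stays full until it is processed. In case 3, the new tight vertex stays tight for that colour until the sweep reaches it. So cases 2 and 3 each occur at most once per vertex and colour. Hence $S\le5n$.

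*Implementation.* Use a complete binary tree whose leaves are the positions $1,\dots,N$, where $N<2n$ is a power of two with $N\ge n$. Put $d(p)=\infty$ for $p>n$. At the node for the interval $[a,b)$, store
$$\mu[a,b)\qquad\text{and}\qquad\min_{a\le p<b}\bigl(d(p)-\mu[a,p)\bigr),$$
and likewise for $\nu$. These values are computed from those of the two children in constant time. As usual for such a tree, each of the following takes time $O(\log n)$: changing one mass, finding the largest vertex with positive mass, finding the minimum slack in an interval, and finding $p^*$.

The tree is built during preprocessing with zero masses. It returns to that state at the end of every query.

To find $u$, use the predicate "$p\ge y$, or $p>p^*$ and $\varphi(p)>0$". It is false at $1$ and true at $N+1$. Descend the tree, keeping an interval $[a,b)$ with the predicate false at $a$ and true at $b$. The leaf $[u,u+1)$ that is reached gives the required $u$.

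At each midpoint $p$, the stored sums give $\mu[1,p)$ in constant time. We also need $c(y,[1,p))$ in constant time. For this, precompute for each $y$ the prefix sums of its left edge capacities. Also precompute the compressed binary trie of its left neighbours, viewed as leaves of the complete tree. Each trie node records the range of neighbours below it. The trie is built from the sorted neighbour list in linear time with a stack, using constant-time lowest common ancestors in the complete tree. The total preprocessing time is $O(n+m)$.

During the descent, keep the trie node that represents the neighbours in the current interval, if there are any. At a midpoint, either all these neighbours lie on one side, or the two children of the trie node give the split. In both cases the prefix sum follows in constant time. If the interval contains no neighbour, the prefix sum is constant on it.

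Each transfer therefore takes time $O(\log n)$, which proves (b). ∎

## 6. Proof of Theorem 4

A *scan-first search* of a graph $H$ repeatedly scans a marked, unscanned vertex. If there is none, it first marks an arbitrary unmarked vertex as a new root. Scanning $x$ marks every unmarked neighbour $w$ of $x$ and adds the edge $xw$ to the forest. Each resulting tree spans a component of $H$.

Scanning $G-F_1-\dots-F_{i-1}$ in the order of a MAO produces the MAO forest $F_i$. So Theorem 4 covers all pairs treated in [11].

The next lemma adapts the separator argument behind the sparse certificates of [4]. It shows that a single tree suffices for each augmentation.

**Lemma 9.** Let $F$ be a scan-first search forest of $H$, and let $s\neq t$ lie in a tree $T$ of $F$. Let $\mathcal P$ be any family of $j\ge0$ disjoint $s$–$t$ paths in $H-F$. Then $H'=T\cup\bigcup\mathcal P$ contains $j+1$ disjoint $s$–$t$ paths.

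*Proof.* Note that $V(H')=V(T)$. If $st\in E(T)$, add this edge to $\mathcal P$. So assume $st\notin E(T)$, and let $\mathcal P'$ consist of the paths of $\mathcal P$ other than the single edge $st$.

Suppose the lemma fails. Then $\mathcal P'$ is a maximum family of disjoint $s$–$t$ paths in $H'-st$. By Menger's theorem, there is a partition $(A,X,B)$ of $V(T)$ with $s\in A$, $t\in B$ and $|X|=|\mathcal P'|$, such that $H'-st$ has no edge between $A$ and $B$.

Each path of $\mathcal P'$ contains exactly one vertex of $X$, and each vertex of $X$ lies on such a path. Hence every vertex of $X$ has edges of $H-F$ to both $A$ and $B$.

By symmetry, assume that the root of $T$ is not in $B$. Let $w$ be the first vertex of $B$ to be marked, and let $x$ be the vertex whose scan marks it. Then $x\notin B$. Also $xw\in E(T)$, so $x\notin A$. Thus $x\in X$.

When the scan of $x$ began, no vertex of $B$ was marked. So all edges of $H$ from $x$ to $B$ belong to $F$. This is a contradiction. ∎

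*The algorithm.* Start with $\mathcal P=\emptyset$. For $i=k,k-1,\dots,1$, perform one standard augmenting-path step, with unit vertex and edge capacities, in $T_i\cup\bigcup\mathcal P$. Discard any cycles of the resulting flow.

We have $V(T_k)\subseteq\dots\subseteq V(T_1)$, so every $T_i$ contains $s$ and $t$. Before step $i$, the paths use only edges of $T_{i+1},\dots,T_k$. Lemma 9, applied to $H=G-F_1-\dots-F_{i-1}$, shows that the augmentation succeeds.

The current paths are disjoint and lie within $V(T_i)$, so they have $O(|V(T_i)|)$ edges. Step $i$ therefore takes time $O(|E(T_i)|)$. The total time is $O(M)$.

*The class of pairs is strictly larger.* Let $k\ge2$. Take three disjoint cliques
$$A=\{t,a_1,\dots,a_k\},\qquad C=\{a'_1,\dots,a'_k,b'_1,\dots,b'_k\},\qquad B=\{s,b_1,\dots,b_k\},$$
and add the edges $a_ia_i'$ and $b_ib_i'$ for all $i$.

Begin the $i$-th search by scanning $a_i,a_i',b_i',b_i$ in this order. By induction, $F_i$ consists of all remaining edges at $a_i$, $a_i'$ and $b_i$. It connects $s$ and $t$ for every $i\le k$.

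Now take any MAO. By symmetry, assume that the first vertex of $A$ precedes the first vertex $p$ of $B$. The graph is connected, so (1) implies that every prefix of the MAO induces a connected subgraph. Hence $d(p)=1$, and $p=b_j$ for some $j$ with $b_j'<p$. The connected prefix $[1,p)$ meets both $A$ and $C$, so it contains $a_i$ and $a_i'$ for some $i$.

By (1), every vertex with two neighbours in $[1,p)$ lies in $[1,p)$ itself. Applying this repeatedly shows that the prefix contains all of $C$, then all of $a_1,\dots,a_k$, and then $t$. Thus $t<p\le s$ with $d(p)=1$. By Section 2, $s$ and $t$ lie in different trees of $F_2$. ∎
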